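\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\hP}{\hat{\mathbf{P}}}
\newcommand{\hQ}{\hat{\mathbf{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Asymptotics of exponential functionals\\ of L\'evy processes by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textit{Abstract.} Li and Xu found five regimes for the long time behavior of the expectation of a decreasing function of an exponential functional of a L\'evy process, and identified the limiting coefficients. We give a short proof of their theorem, coefficients included. The rate $t^{-1/2}$ is obtained by stopping exponential martingales when the functional reaches a given level. The rate $t^{-3/2}$ follows by cutting the path at a uniformly distributed time and applying Plancherel's identity. We import no conditional limit theorem, local limit theorem or random walk estimate. Fluctuation theory serves only to rewrite the coefficients in the form given by Li and Xu.
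\end{quote}

\section{Introduction}

Let $\xi=\{\xi(t):t\ge0\}$ be a real L\'evy process, fix $\alpha>0$, and write
\begin{equation}\label{A}
A_t=A_t(\xi)=\int_0^te^{-\alpha\xi(s)}ds,\qquad 0\le t\le\infty .
\end{equation}
For suitable decreasing functions $F$, the expectation $\bP[F(A_t)]$ gives the tail of the maximum of a diffusion in a random potential, as in Kawazu and Tanaka (1993), or the survival probability of a continuous-state branching process in random environment (CBRE-process), as in B\"oinghoff and Hutzenthaler (2012) and Bansaye et al.\ (2013). Under exponential moment assumptions, Li and Xu (2016, Theorem~2.9) showed that its behavior as $t\to\infty$ falls into five regimes. They expressed the limiting coefficients through renewal functions and processes conditioned to stay positive.

Their proof starts from the first passage asymptotics and the two conditional limit theorems of Hirano (2001), and from random walk estimates of Kozlov (1976) and Hirano (1998). It then truncates the infimum of the path, the time interval and the function $F$, and estimates the three errors. Palau et al.\ (2016) independently obtained the five rates for a related class of functions, without identifying all the coefficients. They discretize time and appeal to a theorem of Guivarc'h and Liu (2001). For oscillating processes, Patie and Savov (2018, Theorem~2.20) removed the moment assumptions by means of their theory of Bernstein-gamma functions; see also Minchev and Savov (2023), where that method is developed for heavy tails.

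The purpose of this paper is to prove the theorem of Li and Xu without any of these results. We work with the stopping time $T_a=\inf\{t:A_t\ge a\}$, for which $\{A_t<a\}=\{T_a>t\}$ holds exactly. There is then no need to approximate $A_t$ or to compare it with the infimum of $\xi$. For a centered process the argument has three steps.
\begin{enumerate}
\item[(a)] Dynkin's formula for the function $(e^{-\lambda x}-1)^2$ controls $\xi$ at every stopping time before $T_a$ (Lemma~\ref{dynkin}).
\item[(b)] The imaginary part of Wald's identity at $T_a\wedge t$ gives the limit law of $\xi(t)/\sqrt t$ on $\{A_t<a\}$, and with it the rate $t^{-1/2}$ (Proposition~\ref{rayleigh}).
\item[(c)] We cut the path in two, reverse the second piece and apply (b) to both pieces. Averaging over the position of the cut gives an integrable bound on the Fourier transform, and the rate $t^{-3/2}$ follows (Proposition~\ref{local}).
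\end{enumerate}
The theorem is deduced by Esscher transforms and dominated convergence. The coefficients first appear in terms of the function $h(a)=-\bP[\xi(T_a)]$; see (\ref{lim2}) and (\ref{lim3}). Some of the original hypotheses turn out to be unnecessary; see Remark~\ref{compare}.

Several of the ideas have precedents. The times $T_a$ form the time change of Lamperti (1972). The relation between the $t^{-1/2}$ tail of a stopping time and the mean of the stopped martingale is due to Novikov; see Novikov (1996). For first passage times of random walks, an inequality like (\ref{onestep}) is Lemma~25 of Denisov et al.\ (2018), and step (b) is a Fourier counterpart of the generalized reflection principle of Denisov et al.\ (2024). Joining a forward and a reversed path is a standard route to conditioned local limit theorems; see Denisov and Wachtel (2015, 2026), where the ordinary local limit theorem is an input. Proposition~\ref{local} is a relative of the local limit theorem on the affine group of Le~Page and Peign\'e (1997), and its test functions are used as in Breiman (1968, Chapter~10). The reduction of the last two regimes to the first two follows Li and Xu. We have not found step (a) or the averaging in step (c) in earlier work on the problem.

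Section~2 contains the statement. Sections~3 and~4 treat recurrent and transient processes, and Section~5 records the consequence for CBRE-processes.

\section{Asymptotics of exponential functionals}

Throughout, $\xi$ has finite mean and $(\mathscr F_t)$ is its filtration. Its law when started from $x$ is $\bP_x$, and $\hP_x$ is the law of the dual process, that is, of $-\xi$ under $\bP_{-x}$. We omit the subscript $x=0$ and use the same symbols for expectations. The letter $C$ denotes finite constants that may change from line to line. Define the exponents $\Psi$ and $\Phi$ by
\[
\bP[e^{i\lambda\xi(t)}]=e^{-t\Psi(\lambda)},\qquad \bP[e^{\lambda\xi(t)}]=e^{t\Phi(\lambda)},\qquad\lambda\in\R .
\]
Let $\D=\{\lambda:\Phi(\lambda)<\infty\}$ and $\D_+=\D\cap[0,\infty)$, with interiors $\D^\circ$ and $\D_+^\circ$. For $\theta\in\D$, the Esscher transform $\bP^{(\theta)}$ has density $e^{\theta\xi(t)-t\Phi(\theta)}$ with respect to $\bP$ on $\mathscr F_t$. It is the law of a L\'evy process with Laplace exponent $\Phi(\theta+\cdot)-\Phi(\theta)$. Objects built from this process carry the superscript $(\theta)$, and objects built from a dual process carry a hat.

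Let $0\le s\le t$. By the duality lemma, $\{\xi((t-r)-)-\xi(t):0\le r\le t-s\}$ is a copy of the dual process independent of $\mathscr F_s$. Hence, if $\hat\xi$ has law $\hP$ and is independent of $\xi$, then
\begin{equation}\label{cut}
\big(\xi(t),A_t\big)\overset{\rm d}{=}\big(Y,\;A_s(\xi)+e^{-\alpha Y}A_{t-s}(\hat\xi)\big),\qquad Y=\xi(s)-\hat\xi(t-s).
\end{equation}

The following notation is needed only to state the coefficients. Suppose that $\xi$ is centered and that $\xi(1)$ has variance $\sigma^2\in(0,\infty)$. Let $H$ be the ascending ladder height process. The local time is normalized so that the bivariate ladder process has Laplace exponent
\[
\kappa(q,z)=\exp\Big\{\int_0^\infty\frac{dt}{t}\int_{[0,\infty)}(e^{-t}-e^{-qt-zx})\,\bP(\xi(t)\in dx)\Big\};
\]
see Bertoin (1996, Chapter~VI). Put $V(x)=\int_0^\infty\bP(H(t)\le x)dt$, $V_-(x)=V(x-)$ and $\tau_x=\inf\{t>0:\xi(t)\le x\}$. For $x>0$, the law $\bQ_x$ of $\xi$ conditioned to stay positive is defined by
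\begin{equation}\label{Q}
\hat V_-(x)\,\bQ_x(B)=\bP_x[\hat V_-(\xi(t));B,\ \tau_0>t],\qquad B\in\mathscr F_t .
\end{equation}
The law $\hQ_x$ is defined in the same way from $V_-$ and $\hP_x$. It is classical that $\mu=\bP[H(1)]$ and $\hat\mu=\hP[H(1)]$ lie in $(0,\infty)$; see Doney (2007, Chapter~4). The elementary renewal theorem gives
\begin{equation}\label{renewal}
V(y)\sim y/\mu,\qquad \hat V(y)\sim y/\hat\mu,\qquad y\to\infty .
\end{equation}
Multiplying the formulas for $\kappa$ and $\hat\kappa$, using Frullani's integral and letting $q\to0$, we get the Wiener--Hopf identity $\kappa(0,-i\lambda)\hat\kappa(0,i\lambda)=c\,\Psi(\lambda)$, with $c$ as below. Dividing by $\lambda^2$ and letting $\lambda\to0$ gives
\begin{equation}\label{WH}
2\mu\hat\mu=c\,\sigma^2,\qquad c=\exp\Big\{\int_0^\infty(e^{-t}-1)t^{-1}\bP(\xi(t)=0)dt\Big\}.
\end{equation}

We now return to a general process $\xi$.

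\begin{lemma}\label{jensen}
For every $\theta\in\D_+$ we have $\bP[A_1^{-\theta/\alpha}]<\infty$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $A_1^{-\theta/\alpha}\le\int_0^1e^{\theta\xi(s)}ds$.
\end{proof}

\noindent\textbf{General Assumption.} \textit{We are given $\beta\in\D_+^\circ$ and a decreasing function $F:(0,\infty)\to(0,\infty)$. For some $C_0>0$ and $\beta_0\in\D_+$ it satisfies $F(z)\le C_0z^{-\beta_0/\alpha}$ on $(0,1]$.}

\medskip
Increasing $\beta_0$ preserves this bound, so we take $\beta_0>\beta$.

\begin{condition}\label{cont} $F$ is continuous. \end{condition}
\begin{condition}\label{upper} $F(z)\le Kz^{-\beta/\alpha}$ on $[1,\infty)$ for some $K>0$. \end{condition}
\begin{condition}\label{equiv} $F(z)\sim Kz^{-\beta/\alpha}$ as $z\to\infty$ for some $K>0$. \end{condition}
\begin{condition}\label{nonlattice} $\re\Psi(\lambda)>0$ whenever $\lambda\ne0$. \end{condition}

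\begin{theorem}[Li and Xu]\label{main}
In each of the following cases the limit exists and is finite and strictly positive.
\begin{enumerate}
\item[\rm(1)] Let $\bP[\xi(1)]>0$. If $\xi$ is a pure drift, let $F$ be left-continuous at the constant $A_\infty$. Then
\[
\lim_{t\to\infty}\bP[F(A_t)]=\bP[F(A_\infty)].
\]

\item[\rm(2)] Assume Conditions~\ref{cont} and~\ref{upper}, $0\in\D^\circ$ and $\Phi'(0)=0<\Phi''(0)$. Then
\[
\lim_{t\to\infty}t^{1/2}\bP[F(A_t)]=\sqrt{\frac{2}{\pi\Phi''(0)}}\,\hP[H(1)]\,D_2,
\]
where $D_2=\lim_{x\to\infty}\hat V(x-)\,\bQ_x[F(e^{\alpha x}A_\infty)]$.

\item[\rm(3)] Assume Conditions~\ref{cont}, \ref{upper} and~\ref{nonlattice} and $\bP[\xi(1)]<0<\Phi'(\beta)$. Let $\varrho$ be the zero of $\Phi'$ in $(0,\beta)$. Then
\[
\lim_{t\to\infty}t^{3/2}e^{-t\Phi(\varrho)}\bP[F(A_t)]=\frac{c(\varrho)}{\sqrt{2\pi\Phi''(\varrho)}}\,D_3,
\]
where, with $(\xi,\hat\xi)$ distributed according to $\bQ^{(\varrho)}_{(x,y)}=\bQ_x^{(\varrho)}\otimes\hQ_y^{(\varrho)}$,
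\begin{align*}
c(\varrho)&=\exp\Big\{\int_0^\infty(e^{-t}-1)t^{-1}e^{-t\Phi(\varrho)}\bP(\xi(t)=0)dt\Big\},\\
D_3&=\lim_{x\to\infty}e^{\varrho x}\hat V^{(\varrho)}(x-)\int_0^\infty e^{-\varrho y}V^{(\varrho)}(y)\,
\bQ^{(\varrho)}_{(x,y)}\big[F\big(e^{\alpha x}[A_\infty(\xi)+A_\infty(\hat\xi)]\big)\big]dy .
\end{align*}

\item[\rm(4)] Assume Condition~\ref{equiv} and $\Phi'(\beta)=0<\Phi''(\beta)$. Then
\[
\lim_{t\to\infty}t^{1/2}e^{-t\Phi(\beta)}\bP[F(A_t)]=K\sqrt{\frac{2}{\pi\Phi''(\beta)}}\,\bP^{(\beta)}[H(1)]\,D_4,
\]
where $D_4=\lim_{x\to\infty}V^{(\beta)}(x-)\,\hQ_x^{(\beta)}[e^{-\beta x}A_\infty^{-\beta/\alpha}]$.

\item[\rm(5)] Assume Condition~\ref{equiv} and $\Phi'(\beta)<0$. Then
\[
\lim_{t\to\infty}e^{-t\Phi(\beta)}\bP[F(A_t)]=K\,\bP^{(\beta)}[A_\infty(-\xi)^{-\beta/\alpha}].
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
The hypotheses in (2)--(4) are weaker than those of Li and Xu (2016). They require $F$ to be Lipschitz away from the origin in (2) and (3), and $0\in\D^\circ$ in (3). In (2) and (4) they require Condition~\ref{nonlattice}, which implies $\Phi''>0$.

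We have also made three corrections to the statement printed in their version of 5 February 2016.
\begin{enumerate}
\item[(i)] It has $e^{-\alpha x}$ in place of $e^{\alpha x}$ in $D_2$ and $D_3$. This is a sign slip in the identity $A_t(\xi-x)=e^{\alpha x}A_t(\xi)$. With the printed sign, Lemmas~\ref{positive} and~\ref{identify} would give $D_2=\infty$.
\item[(ii)] Its $D_4$ is written with $\bQ_x^{(\beta)}$ and $A_\infty(-\xi)$. The process conditioned to stay positive has to be $-\xi$, as above, since $A_\infty(-\xi)=\infty$ for a positive path $\xi$.
\item[(iii)] The proviso on pure drifts in (1) is absent there. It is necessary, because for a pure drift the limit is $F(A_\infty-)$.
\end{enumerate}
\end{remark}

Under Conditions~\ref{cont} and~\ref{upper} we put $F(\infty)=0$ and let $m=-dF$. This is an atomless measure on $(0,\infty)$, and
\begin{equation}\label{m}
F(a)=\int1_{\{a<z\}}\,m(dz)\le C(a^{-\beta/\alpha}+a^{-\beta_0/\alpha}),\qquad a>0 .
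\end{equation}
The level sets of an increasing function $g\ge0$ are half-lines, so (\ref{m}) implies
\begin{equation}\label{mg}
\int g\,dm\le C\int_0^\infty g(z)\,(z^{-\beta/\alpha}+z^{-\beta_0/\alpha})\frac{dz}{z}.
\end{equation}

\section{Recurrent L\'evy processes}\label{recurrent}

In this section $0\in\D^\circ$, $\Phi'(0)=0$ and $\sigma^2=\Phi''(0)>0$. Recall that $T_a=\inf\{t:A_t\ge a\}$ for $a>0$.

\begin{lemma}\label{dynkin}
Let $S$ range over the finite stopping times with $S\le T_a$. Then the negative parts $\xi(S)^-$ are bounded in $L^2$, and $\bP[|\xi(S)|]\le C\log(2+a)$ with $C$ independent of $S$ and $a$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $S$ is bounded. Choose $0<\lambda\le\alpha/2$ with $-2\lambda\in\D$. Since $\Phi(-\lambda)>0$, the function
\[
\varphi(x)=\Phi(-2\lambda)e^{-2\lambda x}-2\Phi(-\lambda)e^{-\lambda x}
\]
is negative for large $x$. As $2\lambda\le\alpha$, it follows that $\varphi(x)\le Ce^{-\alpha x}$ on $\R$. Stop the martingales $e^{\theta\xi(t)}-\Phi(\theta)\int_0^te^{\theta\xi(s)}ds$ at $S$, for $\theta=-\lambda$ and $\theta=-2\lambda$. This gives
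\[
\bP\big[(e^{-\lambda\xi(S)}-1)^2\big]=\bP\Big[\int_0^S\varphi(\xi(s))ds\Big]\le C\,\bP[A_S]\le Ca .
\]
Now $\lambda x^-\le\log(1+|e^{-\lambda x}-1|)\le|e^{-\lambda x}-1|$. This yields the $L^2$ bound and, by Jensen's inequality, $\lambda\bP[\xi(S)^-]\le\log(1+\sqrt{Ca})$. Finally $\bP[\xi(S)]=0$, so $\bP[|\xi(S)|]=2\bP[\xi(S)^-]$.
\end{proof}

\begin{lemma}\label{bound}
There is a constant $C$ such that
\begin{equation}\label{tail}
\bP(T_a>t)\le Ct^{-1/2}\log(2+a),\qquad a>0,\ t\ge1 .
\end{equation}
Moreover, the increasing function $\ell(a)=\sup_{t\ge2}t^{1/2}\bP(A_t<a)$ satisfies
\begin{equation}\label{ell}
\int_0^\infty a^{-\theta/\alpha}\ell(a)\frac{da}{a}<\infty,\qquad\theta\in\D\cap(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto\bP[|\xi(s)|]$ is increasing, so the strong Markov property gives $\bP[|\xi(t)-\xi(T_a\wedge t)|]\le\bP(T_a\le t)\,\bP[|\xi(t)|]$. By the triangle inequality,
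\begin{equation}\label{onestep}
\bP(T_a>t)\,\bP[|\xi(t)|]\le\bP[|\xi(T_a\wedge t)|].
\end{equation}
The central limit theorem shows that $\inf_{t\ge1}t^{-1/2}\bP[|\xi(t)|]>0$, so (\ref{tail}) follows from Lemma~\ref{dynkin}.

Next, $A_t=A_1+e^{-\alpha\xi(1)}A'_{t-1}$, where $A'$ is a copy of $A$ independent of $\mathscr F_1$. Applying (\ref{tail}) to $A'$, we get
\[
\ell(a)\le C\,\bP\big[\log(2+ae^{\alpha\xi(1)});A_1<a\big]\le C\,\bP(A_1<a)+C\,\bP\big[\log^+(ae^{\alpha\xi(1)})\big].
\]
By Fubini's theorem, the integral in (\ref{ell}) is at most a constant times $\bP[A_1^{-\theta/\alpha}]+\bP[e^{\theta\xi(1)}]$. This is finite by Lemma~\ref{jensen}.
\end{proof}

In particular every $T_a$ is finite a.s., so $A_\infty=\infty$ a.s. By Lemma~\ref{dynkin} we can define
\[
h(a)=-\bP[\xi(T_a)],\qquad a>0 .
\]
For $u>0$ let $p_u$ be the centered normal density with variance $\sigma^2u$, and put $r_u(y)=-2p_u'(y)1_{\{y>0\}}$.

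\begin{proposition}\label{rayleigh}
For $a,u>0$ we have the weak convergence of finite measures
\[
t^{1/2}\,\bP\big(t^{-1/2}\xi(ut)\in dy,\ A_{ut}<a\big)\to h(a)\,r_u(y)dy,\qquad t\to\infty .
\]
In particular, $t^{1/2}\bP(A_t<a)\to\sqrt{2/(\pi\sigma^2)}\,h(a)$.
\end{proposition}

\begin{proof}
By a change of variables it suffices to take $u=1$. Write $T=T_a$ and call the measure on the left $\nu_t$. Its total mass is bounded by (\ref{tail}), and $\int|y|\,\nu_t(dy)=\bP[|\xi(t)|;T>t]$ is bounded by Lemma~\ref{dynkin}. So the family is relatively compact. Let $\nu$ be a limit point as $t\to\infty$.

The $L^2$ bound in Lemma~\ref{dynkin} gives $\int y^-\nu_t(dy)=\bP[\xi(T\wedge t)^-;T>t]\to0$. By the Markov property at $t/2$,
\[
\nu_t((-\delta,\delta))\le t^{1/2}\,\bP(T>t/2)\sup_{x\in\R}\bP\big(|x+\xi(t/2)|<\delta\sqrt t\big).
\]
The upper limit of the right side is $O(\delta)$ by (\ref{tail}) and the central limit theorem. Thus $\nu$ is carried by $(0,\infty)$. It is therefore determined by its sine transform, which is a multiple of the Fourier transform of its odd extension.

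Fix $\theta\in\R$ and write $\lambda=\theta/\sqrt t$ and $\Psi(\lambda)=\psi_1+i\psi_2$. Then $\psi_1\ge0$, $t\psi_1\to\sigma^2\theta^2/2$ and $\psi_2=O(t^{-3/2})$. Stop the martingale $e^{i\lambda\xi(s)+s\Psi(\lambda)}$ at $S=T\wedge t$ and take imaginary parts:
\[
\bP\big[e^{\psi_1S}\sin(\lambda\xi(S)+\psi_2S)\big]=0 .
\]
Since $\bP[S]=O(t^{1/2})$ by (\ref{tail}), deleting the term $\psi_2S$ changes the left side by $O(t^{-1})$. Separating the events $\{T>t\}$ and $\{T\le t\}$ and multiplying by $\sqrt t$, we obtain
\[
e^{t\psi_1}\int\sin(\theta y)\,\nu_t(dy)=-\bP\big[e^{\psi_1T}\sqrt t\,\sin(\theta\xi(T)/\sqrt t);\,T\le t\big]+O(t^{-1/2}).
\]
The integrand on the right tends to $\theta\xi(T)$ and is dominated by a multiple of $|\xi(T)|$. Hence
\[
\int\sin(\theta y)\,\nu(dy)=h(a)\,\theta e^{-\sigma^2\theta^2/2}=h(a)\int\sin(\theta y)\,r_1(y)dy,
\]
where the last step is an integration by parts. So $\nu(dy)=h(a)r_1(y)dy$, whose total mass is $2p_1(0)h(a)$.
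\end{proof}

It follows that $h$ is increasing and $0\le h\le C\ell$. By (\ref{ell}) we have $h(0+)=0$. We write $dh$ for the Stieltjes measure of $h$ on $(0,\infty)$. The next lemma shows that it is not zero.

\begin{lemma}\label{positive}
We have $h(a)\to\infty$ as $a\to\infty$.
\end{lemma}

\begin{proof}
The substitution $b=A_s$ gives $T_a=\int_0^ae^{\alpha\xi(T_b)}db$. Thus $\log(T_a/a)\ge\alpha a^{-1}\int_0^a\xi(T_b)db$ by Jensen's inequality. Lemma~\ref{dynkin} allows us to take expectations. Since $h$ is increasing, we find
\[
\alpha h(a)\ge\log a-\bP[\log T_a]\ge\log a-4\log\bP[T_a^{1/4}].
\]
It remains to note that $\bP[T_a^{1/4}]\le1+C\log(2+a)$ by (\ref{tail}).
\end{proof}

To relate $h$ to the conditioned process, define
\[
h_x(a)=\hat\mu\,\hat V_-(x)\,\bQ_x(e^{\alpha x}A_\infty\le a),\qquad x,a>0 .
\]

\begin{lemma}\label{identify}
As $x\uparrow\infty$, we have $h_x(a)\uparrow h(a)$ for every $a>0$, and $\int f\,dh_x\uparrow\int f\,dh$ for every continuous decreasing function $f\ge0$ on $(0,\infty)$.
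\end{lemma}

\begin{proof}
Let $S=T_a\wedge\tau_{-x}$. Since $A$ is strictly increasing, the events $\{e^{\alpha x}A_t<a\}$ decrease to $\{e^{\alpha x}A_\infty\le a\}$. Translating the path by $x$ in (\ref{Q}), we get
\[
h_x(a)=\lim_{t\to\infty}\bP\big[\hat\mu\hat V_-(x+\xi(t));S>t\big].
\]
By (\ref{renewal}), for fixed $x$ and any $\varepsilon>0$ we have $|\hat\mu\hat V_-(x+y)-y^+|\le\varepsilon y^++C_\varepsilon$ on $(-x,\infty)$. As $\bP[\xi(t)^+;S>t]$ is bounded and $\bP(S>t)\to0$, it follows that
\[
h_x(a)=\lim_{t\to\infty}\bP[\xi(t)^+;S>t].
\]
This is increasing in $x$. Moreover, $\bP[\xi(t)^-;S>t]\to0$ by Lemma~\ref{dynkin}, and $\bP[\xi(t);S>t]=-\bP[\xi(S);S\le t]$ by optional stopping. Hence $h_x(a)=-\bP[\xi(S)]$.

Now let $x\to\infty$. Almost surely $S=T_a$ for all large $x$. The variables $\xi(S)$ are uniformly integrable, because $\xi(S)^+\le\xi(T_a)^+$ and $\xi(S)^-$ is bounded in $L^2$. So $h_x(a)\uparrow h(a)$. Exchanging two increasing limits gives $h_x(a-)\uparrow h(a-)$ for $0<a\le\infty$. The last assertion follows, since each nonempty level set $\{f>v\}$ is an interval $(0,a)$.
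\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By (\ref{mg}) and (\ref{ell}) we have $\int\ell\,dm<\infty$. So (\ref{m}), Proposition~\ref{rayleigh} and dominated convergence give
\begin{equation}\label{lim2}
t^{1/2}\bP[F(A_t)]=\int t^{1/2}\bP(A_t<z)\,m(dz)\to\sqrt{\frac{2}{\pi\sigma^2}}\int h\,dm=\sqrt{\frac{2}{\pi\sigma^2}}\int F\,dh<\infty .
\end{equation}
The limit is positive by Lemma~\ref{positive}, and $\int F\,dh=\hat\mu D_2$ by Lemma~\ref{identify}.
\end{proof}

\begin{remark}\label{boundary}
This proof uses only that the exponents $\beta$ and $\beta_0$ in (\ref{m}) belong to $\D\cap(0,\infty)$. They may be equal, and they may lie on the boundary of $\D$.
\end{remark}

\section{Transient L\'evy processes}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The law of large numbers gives $A_\infty<\infty$ a.s. By Lemma~\ref{jensen}, $F(A_1)\le F(1)+C_0A_1^{-\beta_0/\alpha}$ is integrable. Hence $\bP[F(A_t)]\to\bP[F(A_\infty-)]\in(0,\infty)$.

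As $F$ has at most countably many jumps, it remains to see that $A_\infty$ has no atom unless $\xi$ is a pure drift. This is known from Bertoin et al.\ (2008), and we include the short argument. Suppose there is an atom, and let $z$ be one of maximal mass $p$. We have $A_\infty=A_t+e^{-\alpha\xi(t)}A'_\infty$, with $A'_\infty$ a copy of $A_\infty$ independent of $\mathscr F_t$. So $\bP(A_\infty=z\,|\,\mathscr F_t)\le p$, and L\'evy's zero-one law forces $p=1$. Then $ze^{-\alpha\xi(t)}=z-A_t$ for all $t$, whose only solution is $\xi(t)=t/(\alpha z)$.
\end{proof}

Regime (3) rests on a local limit theorem for centered processes, which we shall apply under $\bP^{(\varrho)}$. Let $\xi$, $\hat\xi$ and $U$ be independent, where $\hat\xi$ is a copy of the dual process and $U$ is uniform on $[1/3,2/3]$. Let $M_t$ be $t^{3/2}$ times the law of
\[
\big(A_{Ut}(\xi),\ A_{t-Ut}(\hat\xi),\ \xi(Ut)-\hat\xi(t-Ut)\big).
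\]

\begin{proposition}\label{local}
Suppose that $\xi$ satisfies Condition~\ref{nonlattice} and the assumptions of Section~\ref{recurrent}. Put $\gamma=\sqrt{2/\pi}\,\sigma^{-3}$. Then, vaguely on $[0,\infty)^2\times\R$,
\[
M_t(da,db,dy)\to M(da,db,dy):=\gamma\,dh(a)\,d\hat h(b)\,dy,\qquad t\to\infty .
\]
Moreover, there is a constant $C$ such that
\begin{equation}\label{box}
M_t\big([0,a)\times[0,b)\times[n,n+1)\big)\le C\,\ell(a)\hat\ell(b),\qquad a,b>0,\ n\in\mathbb Z,\ t\ge6 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $a,b>0$ and let $N_t(dy)=M_t([0,a)\times[0,b)\times dy)$. Put
\[
\phi_s(\lambda)=\bP[e^{i\lambda\xi(s)};T_a>s],\qquad\hat\phi_s(\lambda)=\hP[e^{i\lambda\xi(s)};T_b>s].
\]
Consider an integrable function $g(y)=\int e^{i\lambda y}k(\lambda)d\lambda$, where $k$ is continuous with compact support. By independence and the substitution $\lambda=\theta/\sqrt t$,
\begin{equation}\label{fourier}
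\int g\,dN_t=\int k(\theta/\sqrt t)\,J_t(\theta)d\theta,\qquad
J_t(\theta)=3\int_{t/3}^{2t/3}\phi_s(\theta/\sqrt t)\,\hat\phi_{t-s}(-\theta/\sqrt t)\,ds .
\end{equation}

We first bound $J_t$. For $s\ge s_0:=t/3$, optional stopping of $e^{i\lambda\xi(s)+s\Psi(\lambda)}$ gives
\[
\phi_s(\lambda)=e^{-(s-s_0)\Psi(\lambda)}\phi_{s_0}(\lambda)-\bP\big[e^{i\lambda\xi(T_a)-(s-T_a)\Psi(\lambda)};s_0<T_a\le s\big].
\]
Take absolute values and integrate in $s$. For $\lambda\ne0$ this yields
\[
\int_{s_0}^\infty|\phi_s(\lambda)|\,ds\le\frac{2\,\bP(T_a>s_0)}{\re\Psi(\lambda)}.
\]
It is to make use of this estimate that we average over the cut. In (\ref{fourier}) we also have $|\phi_s|\le\bP(T_a>s_0)$ and $|\hat\phi_{t-s}|\le\hP(T_b>s_0)$. Since $\sigma^2>0$ and Condition~\ref{nonlattice} holds, $\lambda^{-2}\re\Psi(\lambda)$ is bounded away from zero on bounded sets. So, for $t\ge6$ and $\theta/\sqrt t$ in the support of $k$,
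\begin{equation}\label{dominate}
|J_t(\theta)|\le3\,\ell(a)\hat\ell(b)\min\Big\{1,\frac{6}{t\re\Psi(\theta/\sqrt t)}\Big\}\le\frac{C\,\ell(a)\hat\ell(b)}{1+\theta^2},
\end{equation}
where $C$ depends only on $\Psi$ and the support of $k$.

Next let $\tilde r_u(\theta)=\int e^{i\theta y}r_u(y)dy$. Substituting $s=ut$ and using Proposition~\ref{rayleigh} and bounded convergence, we get
\[
J_t(\theta)\to3\,h(a)\hat h(b)\int_{1/3}^{2/3}\tilde r_u(\theta)\,\tilde r_{1-u}(-\theta)\,du .
\]
By Plancherel's identity and the relation $p_u*p_{1-u}=p_1$,
\[
\frac1{2\pi}\int\tilde r_u(\theta)\,\tilde r_{1-u}(-\theta)d\theta=2\int_\R p_u'(y)p_{1-u}'(y)dy=-2p_1''(0)=\gamma .
\]
The integrals in $u$ and $\theta$ can be exchanged, as $r_u$ is bounded in $L^2$ for $u\in[1/3,2/3]$. Since $2\pi k(0)=\int g(y)dy$, dominated convergence in (\ref{fourier}) now gives
\begin{equation}\label{test}
\int g\,dN_t\to\gamma\,h(a)\hat h(b)\int g(y)dy .
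\end{equation}

Finally, take $g_0(y)=y^{-2}(\sin^2y+\sin^2\pi y)$. This function is continuous, integrable and strictly positive, and it has the above form with $k$ a sum of two tent functions. Its translates have the same $|k|$, so (\ref{fourier}) and (\ref{dominate}) imply (\ref{box}). Moreover, (\ref{test}) applies to $e^{i\eta y}g_0(y)$ for every $\eta\in\R$. By L\'evy's continuity theorem, $g_0\,dN_t\to\gamma h(a)\hat h(b)g_0\,dy$ weakly. Hence $N_t(I)\to\gamma h(a)\hat h(b)|I|$ for every bounded interval $I$. As this holds for all $a,b>0$, the vague convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Under $\bP^{(\varrho)}$ the process satisfies the assumptions of Section~\ref{recurrent} with $\sigma^2=\Phi''(\varrho)$. It also satisfies Condition~\ref{nonlattice}, because the Esscher transform keeps the Gaussian coefficient and replaces the L\'evy measure by an equivalent one. In this proof $M_t$, $\ell$, $h$, $h_x$, $\mu$ and their duals refer to $\bP^{(\varrho)}$. Note that (\ref{ell}) holds for $\ell$ with $\theta=\beta-\varrho$ and $\theta=\beta_0-\varrho$, and for $\hat\ell$ with $\theta=\varrho$.

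The identity (\ref{cut}) holds for every $s$, hence also for $s=Ut$. Together with (\ref{m}) it gives
\[
t^{3/2}e^{-t\Phi(\varrho)}\bP[F(A_t)]=t^{3/2}\,\bP^{(\varrho)}[e^{-\varrho\xi(t)}F(A_t)]=\int m(dz)\sum_{n\in\mathbb Z}\int f_{z,n}\,dM_t,
\]
where
\[
f_{z,n}(a,b,y)=e^{-\varrho y}\,1_{\{a+e^{-\alpha y}b<z,\ n\le y<n+1\}} .
\]
This function is bounded and vanishes outside $[0,z)\times[0,ze^{\alpha(n+1)})\times[n,n+1)$. It is continuous $M$-a.e., since for fixed $a,b>0$ at most three values of $y$ give discontinuity points. Proposition~\ref{local} therefore shows that $\int f_{z,n}\,dM_t\to\int f_{z,n}\,dM$ and
\[
\int f_{z,n}\,dM_t\le Ce^{-\varrho n}\ell(z)\,\hat\ell(ze^{\alpha(n+1)}),\qquad t\ge6 .
\]
As $\hat\ell$ is increasing, the sum of these bounds over $n$ is at most
\[
C\ell(z)\int_\R e^{-\varrho y}\,\hat\ell(ze^{\alpha y})dy=\frac C\alpha\,z^{\varrho/\alpha}\ell(z)\int_0^\infty b^{-\varrho/\alpha}\hat\ell(b)\frac{db}b .
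\]
By (\ref{ell}) and (\ref{mg}), the last integral is finite and $z^{\varrho/\alpha}\ell(z)$ is $m$-integrable. Dominated convergence yields
\begin{equation}\label{lim3}
t^{3/2}e^{-t\Phi(\varrho)}\bP[F(A_t)]\to\gamma L,\qquad
L=\int_\R e^{-\varrho y}dy\iint F(a+e^{-\alpha y}b)\,dh(a)\,d\hat h(b)<\infty .
\end{equation}
Lemma~\ref{positive} shows that $L>0$.

It remains to identify the coefficient. In the definition of $D_3$ replace $V^{(\varrho)}(y)$ by $V^{(\varrho)}(y-)$, which does not change the integral, and then substitute $x+y$ for $y$. The expression under the limit becomes
\[
\frac1{\mu\hat\mu}\int_{-x}^\infty e^{-\varrho y}dy\iint F(a+e^{-\alpha y}b)\,dh_x(a)\,d\hat h_{x+y}(b).
\]
Apply Lemma~\ref{identify} to each of the variables $a$ and $b$ in turn. It shows that $\iint F(a+e^{-\alpha y}b)\,dh_x(a)\,d\hat h_{x'}(b)$ increases in both $x$ and $x'$, and that its supremum is the double integral in (\ref{lim3}). By monotone convergence, $D_3=L/(\mu\hat\mu)$. Under $\bP^{(\varrho)}$ the constant $c$ in (\ref{WH}) equals $c(\varrho)$. Therefore
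\[
\gamma L=\sqrt{\frac2\pi}\,\sigma^{-3}\,\frac{c(\varrho)\sigma^2}{2}\,D_3=\frac{c(\varrho)}{\sqrt{2\pi\Phi''(\varrho)}}\,D_3 .\qedhere
\]
\end{proof}

The remaining regimes are reduced to power functions by the device of Li and Xu (2016, Lemma~4.7), which we give in full.

\begin{proof}[Proof of Theorem~\ref{main}(4) and (5)]
By (\ref{cut}) with $s=0$,
\[
w(t):=e^{-t\Phi(\beta)}\bP[A_t^{-\beta/\alpha}]=\bP^{(\beta)}\big[(e^{\alpha\xi(t)}A_t)^{-\beta/\alpha}\big]=\hP^{(\beta)}[A_t^{-\beta/\alpha}].
\]
Under $\hP^{(\beta)}$ the mean is $-\Phi'(\beta)$, and the Laplace exponent $\Phi(\beta-\cdot)-\Phi(\beta)$ is finite near $0$ and at $\beta$. In case (4), apply part (2) and Remark~\ref{boundary} to this process and the function $z^{-\beta/\alpha}$. This gives
\[
t^{1/2}w(t)\to\sqrt{\frac2{\pi\Phi''(\beta)}}\,\bP^{(\beta)}[H(1)]\,D_4\in(0,\infty).
\]
In case (5), Lemma~\ref{jensen} and the law of large numbers give
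\[
w(t)\to\bP^{(\beta)}[A_\infty(-\xi)^{-\beta/\alpha}]\in(0,\infty).
\]
In both cases $w(t/2)=O(w(t))$, and it remains to prove that $e^{-t\Phi(\beta)}\bP[F(A_t)]\sim Kw(t)$.

Recall that $\beta_0>\beta$. By Condition~\ref{equiv} and the General Assumption, for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with
\[
|F(z)-Kz^{-\beta/\alpha}|\le\varepsilon z^{-\beta/\alpha}+C_\varepsilon z^{-\beta_0/\alpha},\qquad z>0 .
\]
So it suffices to show that $e^{-t\Phi(\beta)}\bP[A_t^{-\beta_0/\alpha}]=o(w(t))$. By (\ref{cut}) with $s=t/2$,
\[
e^{-t\Phi(\beta)}\bP[A_t^{-\beta_0/\alpha}]=\bP^{(\beta)}\big[(e^{\alpha\xi(t)}A_t)^{-\beta/\alpha}A_t^{-(\beta_0-\beta)/\alpha}\big]\le w(t/2)\,\bP^{(\beta)}\big[A_{t/2}^{-(\beta_0-\beta)/\alpha}\big].
\]
Under $\bP^{(\beta)}$ we have $A_\infty=\infty$ a.s., by (\ref{tail}) in case (4) and by the law of large numbers in case (5). The last expectation thus tends to zero by Lemma~\ref{jensen} and dominated convergence.
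\end{proof}

\section{Survival probability of the CBRE-process}

Let $X$ be a CBRE-process started from $x>0$ with branching mechanism $c_0\lambda^{1+\alpha}$, where $c_0>0$ and $0<\alpha\le1$. By Li and Xu (2016, formula (5.3)), the environment determines a L\'evy process $\xi$ for which
\[
\bP(X(t)>0)=\bP[F_x(A_t)],\qquad F_x(z)=1-\exp\{-x(c_0\alpha z)^{-1/\alpha}\}.
\]
The function $F_x$ is bounded and satisfies Conditions~\ref{cont}--\ref{equiv} with $\beta=1$ and $K=x(c_0\alpha)^{-1/\alpha}$. We thus recover their classification, with the non-lattice condition needed in one case only.

\begin{corollary}
Suppose that $\{0,1\}\subset\D^\circ$ and that $\xi$ is not identically zero. As $t\to\infty$, the probability $\bP(X(t)>0)$ is asymptotic to a positive constant times
\begin{enumerate}
\item[\rm(1)] $1$, if $\Phi'(0)>0$;
\item[\rm(2)] $t^{-1/2}$, if $\Phi'(0)=0$;
\item[\rm(3)] $t^{-3/2}e^{t\Phi(\varrho)}$, if $\Phi'(0)<0<\Phi'(1)$ and Condition~\ref{nonlattice} holds;
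\item[\rm(4)] $t^{-1/2}e^{t\Phi(1)}$, if $\Phi'(1)=0$;
\item[\rm(5)] $e^{t\Phi(1)}$, if $\Phi'(1)<0$.
\end{enumerate}
The constants are those of Theorem~\ref{main} with $F=F_x$ and $\beta=1$.
\end{corollary}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bansaye, V., Pardo, J.C. and Smadi, C. (2013): On the extinction of continuous state branching processes with catastrophes. \textit{Electron. J. Probab.} \textbf{18}, no.~106.

Bertoin, J. (1996): \textit{L\'evy Processes}. Cambridge University Press.

Bertoin, J., Lindner, A. and Maller, R. (2008): On continuity properties of the law of integrals of L\'evy processes. \textit{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. \textbf{1934}, 137--159.

B\"oinghoff, C. and Hutzenthaler, M. (2012): Branching diffusions in random environment. \textit{Markov Process. Related Fields} \textbf{18}, 269--310.

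Breiman, L. (1968): \textit{Probability}. Addison-Wesley.

Denisov, D., Sakhanenko, A. and Wachtel, V. (2018): First-passage times for random walks with nonidentically distributed increments. \textit{Ann. Probab.} \textbf{46}, 3313--3350.

Denisov, D., Tarasov, A. and Wachtel, V. (2024): Berry--Esseen inequality for random walks conditioned to stay positive. arXiv:2412.08502.

Denisov, D. and Wachtel, V. (2015): Random walks in cones. \textit{Ann. Probab.} \textbf{43}, 992--1044.

Denisov, D. and Wachtel, V. (2026): Fluctuations of discrete-time random walks. arXiv:2602.18081.

Doney, R.A. (2007): \textit{Fluctuation Theory for L\'evy Processes}. Lecture Notes in Math. \textbf{1897}, Springer.

Guivarc'h, Y. and Liu, Q. (2001): Propri\'et\'es asymptotiques des processus de branchement en environnement al\'eatoire. \textit{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{332}, 339--344.

Hirano, K. (1998): Determination of the limiting coefficient for exponential functionals of random walks with positive drift. \textit{J. Math. Sci. Univ. Tokyo} \textbf{5}, 299--332.

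Hirano, K. (2001): L\'evy processes with negative drift conditioned to stay positive. \textit{Tokyo J. Math.} \textbf{24}, 291--308.

Kawazu, K. and Tanaka, H. (1993): On the maximum of a diffusion process in a drifted Brownian environment. \textit{S\'eminaire de Probabilit\'es XXVII}, Lecture Notes in Math. \textbf{1557}, 78--85.

Kozlov, M.V. (1976): On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \textit{Theory Probab. Appl.} \textbf{21}, 791--804.

Lamperti, J. (1972): Semi-stable Markov processes I. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{22}, 205--225.

Le Page, \'E. and Peign\'e, M. (1997): A local limit theorem on the semi-direct product of $\R^{*+}$ and $\R^d$. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{33}, 223--252.

Li, Z. and Xu, W. (2016): Asymptotic results for exponential functionals of L\'evy processes. arXiv:1601.02363, version of 5 February 2016, to which our numbering and comments refer. Published in \textit{Stochastic Process. Appl.} \textbf{128} (2018), 108--131.

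Minchev, M. and Savov, M. (2023): Bivariate Bernstein-gamma functions, potential measures, and asymptotics of exponential functionals of L\'evy processes. arXiv:2308.11363.

Novikov, A.A. (1996): Martingales, Tauberian theorem, and strategies of gambling. \textit{Teor. Veroyatnost. i Primenen.} \textbf{41}, 810--826.

Palau, S., Pardo, J.C. and Smadi, C. (2016): Asymptotic behaviour of exponential functionals of L\'evy processes with applications to random processes in random environment. arXiv:1601.03463.

Patie, P. and Savov, M. (2018): Bernstein-gamma functions and exponential functionals of L\'evy processes. \textit{Electron. J. Probab.} \textbf{23}, no.~75.

\endgroup
\end{document}
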